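\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator*{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact propagators for arbitrary SUSY partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A single formula is derived which links the propagators of one-dimensional Hamiltonians intertwined by any differential operator. The factorization constants may be multiple, complex or embedded in the continuum, and the transformation functions may grow at both ends. A necessary and sufficient condition for the formula is found. On the whole line it is satisfied automatically if the initial Hamiltonian is bounded below. Conversely, semibounded Hamiltonians with analytic potentials whose propagators obey a differential relation are shown to be SUSY partners. The results are applied to a potential of von Neumann--Wigner type and to the harmonic oscillator, where two conjectures of Kuznetsov and Yuan are proved.
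\end{abstract}

\section{Introduction}

Once the propagator of a quantum system is known, every initial value problem for it reduces to a quadrature. Few propagators are known explicitly, although supersymmetric (SUSY) quantum mechanics supplies many Hamiltonians with explicit eigenfunctions. Eigenfunctions pass from a Hamiltonian $h_0$ to its partner $h_N$ under a differential operator $L$ of order $N$. To transfer a propagator one has in effect to invert $L$, and here the behaviour at the ends of the interval $(a,b)$ matters.

After earlier work by Jauslin \cite{J} and on first-order transformations \cite{SSP,SP}, Pupasov, Samsonov and G\"unther \cite[theorems 3 and 4]{PSG} obtained the relation
\begin{equation}\label{old}
K_N(x,y;t)=L_x\sum_{n=0}^{N-1}v_n(y)\int_y^bK_0(x,z;t)\,u_n(z)\,dz
\end{equation}
and its variants with integrals running to $a$. Here $u_n$ are the transformation functions and $v_n$ are ratios of Wronskians. They assume real and distinct factorization constants and a potential from one of three standard classes. Moreover, each $u_n$ must vanish at the end reached by its integral. This excludes the creation of levels, for which they give a separate formula involving Green functions and the new eigenfunctions.

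These relations were carried over to generalized Schr\"odinger equations in \cite{PS}. Kuznetsov and Yuan \cite{KY1} proved the first-order formula for diffusions, with a positive transformation function that is invariant under the semigroup up to a factor, and showed that it can fail without invariance. For the oscillator, \eqref{old} led to the Mehler formulas of Pupasov-Maksimov \cite{PM} and of Kuznetsov and Yuan \cite{KY2}. The latter authors recently reduced their formula to the first-order case \cite{KY3}. This settled part of their conjectures and left two open.

Our starting point is that the integrand in \eqref{old} is the density of a conservation law, the one familiar from binary Darboux transformations \cite{MS}. We stop the integration at an interior point $c$ and add what has flowed through $c$. Then no integral reaches the boundary, and the restrictions on the transformation functions and factorization constants disappear. The remaining question is whether $L$ respects the boundary conditions. This has been studied for single and double commutation \cite{GT,KST}, and for higher orders under assumptions on the potential at infinity \cite{AS}. We show that at an infinite end a lower bound on $h_0$ is enough.

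Section \ref{s2} collects notation and two local estimates. Section \ref{s3} contains the main results, Theorems \ref{T1} and \ref{T2}. In section \ref{s4} the formula is reduced to first derivatives of $K_0$, and a converse is proved. The applications are in section \ref{s5} and concluding remarks in section \ref{s6}. A Wronskian identity is derived in the appendix.

\section{Preliminaries}\label{s2}

Let $I=(a,b)$ be finite or infinite, and let $h_{0,N}=-\p_x^2+V_{0,N}(x)$ with real potentials in $C^\infty(I)$. An \emph{intertwiner} is a differential operator $L=\p_x^N+\cdots$, $N\ge1$, with real smooth coefficients and
\[
Lh_0=h_NL .
\]
Nothing else is assumed about $L$. Let $u=(u_0,\dots,u_{N-1})^T$ be a basis of the complex space $\ker L$. Its Wronskian $W$ has no zeros in $I$. Since $h_0$ preserves $\ker L$, there is a constant matrix $\Lambda$ with
\[
h_0u=\Lambda u,\qquad P(E):=\det(E-\Lambda)=\prod_{n=0}^{N-1}(E-\alpha_n).
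\]
The polynomial $P$ is real. The factorization constants $\alpha_n$ need not be real or distinct, and $\Lambda$ need not be diagonalizable. Let $W_n$ be the Wronskian with $u_n$ omitted, and let $v$ be the column with entries $v_n=(-1)^{N-1-n}W_n/W$. We write $L^+$ for the formal adjoint and $W(f,g)=fg'-f'g$. The following properties are standard (see \cite{BS,AS} and the appendix).

\smallskip\noindent\textbf{1. Factorization.} For any two solutions $\psi_1,\psi_2$ of $h_0\psi=E\psi$,
\begin{equation}\label{fact}
L^+L=P(h_0),\qquad W(L\psi_1,L\psi_2)=P(E)\,W(\psi_1,\psi_2).
\end{equation}
\textbf{2. Duality.} For $0\le j\le N-1$,
\begin{equation}\label{dual}
L^+v=0,\qquad v^Tu^{(j)}=\delta_{j,N-1},\qquad u^Tv^{(j)}=(-1)^j\delta_{j,N-1}.
\end{equation}

Every differential operator has a unique representation as a finite sum $\sum_k(a_k(x)+b_k(x)\p_x)h_0^k$. On solutions of $h_0\psi=E\psi$ it acts as a first-order operator that is polynomial in $E$. We call this its \emph{reduced form}. An operator vanishes if and only if its reduced form does. The reduced form $\ell_x(E)=A(x,E)+B(x,E)\p_x$ of $L$ satisfies
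\begin{equation}\label{deg}
\begin{aligned}
N&=2r: & A&=(-E)^r+\cdots, & \deg B&<r,\\
N&=2r+1: & B&=(-E)^r+\cdots, & \deg A&\le r.
\end{aligned}
\end{equation}
In the appendix we prove

\begin{Lm}\label{L1}
$\ell_x(E)=P(E)\,v(x)^T(E-\Lambda)^{-1}\,[u(x)\p_x-u'(x)]$.
\end{Lm}

The next lemma holds for any $h=-\p_x^2+V$ of the above kind. We write $\|\cdot\|_J$ for the $L^2$ norm on a compact interval $J\subset I$.

\begin{Lm}\label{L2}
\textup{(i)} $\max_J(|f|+|f'|)\le C(\|f\|_J+\|hf\|_J)$, where $C$ depends only on the length of $J$ and on $\max_J|V|$.

\textup{(ii)} Let $hf=Ef$ on $J=[x-R,x+R]$, and let $\nu>0$ satisfy $\nu^2=-\Re E\ge2\max_J|V|$. Then $|f(x)|^2\le\nu\|f\|_J^2/(2\sinh\nu R)$.
\end{Lm}

\begin{proof}
Part (i) is the Sobolev inequality. For (ii), note that $(|f|^2)''\ge2(V-\Re E)|f|^2\ge\nu^2|f|^2$. Hence $|f(x+s)|^2+|f(x-s)|^2\ge2|f(x)|^2\cosh\nu s$. Integrate over $0<s<R$.
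\end{proof}

Fix self-adjoint realizations $\hat h_0,\hat h_N$ in $L^2(I)$ with separated boundary conditions. We recall some Weyl theory \cite[chapter 9]{T}. For $\Im E>0$, let $\psi_-$ and $\psi_+$ be the solutions of $h_0\psi=E\psi$ which are square integrable and obey the boundary condition, if any, at $a$ and at $b$ respectively. They have no zeros in $I$, and when normalized at a point they are analytic in $E$. Their logarithmic derivatives satisfy $(\psi_\pm'/\psi_\pm)^2/E\to-1$ as $E\to\ri\infty$. The Green function is symmetric and
\begin{equation}\label{green}
G_0(x,y;E)=\frac{\psi_-(x)\psi_+(y)}{W(\psi_+,\psi_-)},\qquad x\le y .
\end{equation}
The corresponding objects for $\hat h_N$ are $\phi_\pm$ and $G_N$. We call $L$ \emph{admissible} if
\begin{equation}\label{adm}
W(L\psi_-,\phi_-)=0,\qquad W(L\psi_+,\phi_+)=0\qquad(\Im E>0).
\end{equation}
By analyticity it suffices to check this on an open set of energies. It is the precise form of the requirement, made throughout \cite{PSG}, that $L$ preserve the boundary behaviour.

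The propagator $K$ of a realization $\hat h$ is the kernel of $\theta(t)\re^{-\ri t\hat h}$, where $\theta$ is the step function. Thus
\begin{equation}\label{lap}
\int_0^\infty \re^{\ri Et}K(x,y;t)\,dt=-\ri\,G(x,y;E).
\end{equation}
Already for a particle in a box $K$ is only a distribution, so we fix the meaning of our formulas. For $\Im E\ge1$, Lemma \ref{L2}(i) and the resolvent bound give
\begin{equation}\label{l2bound}
\|\p_x^jG(x,\cdot\,;E)\|\le C(1+|E|),\qquad j=0,1,
\end{equation}
locally uniformly in $x$. Apply Lemma \ref{L2}(i) again in $y$, on either side of $x$. It follows that every derivative of $G$ is bounded by a power of $|E|$, locally uniformly on each of the sets $x\le y$ and $x\ge y$.

Consequently \eqref{lap} defines $K(x,y;\cdot)$ as a distribution supported in $t\ge0$, which depends smoothly on $(x,y)$ on each of these sets. Integrals $\int_0^tg(t-s)\cdots ds$ denote convolutions of such distributions, and values at $x=y$ are one-sided limits. An identity between such expressions is equivalent to the identity between their transforms \eqref{lap} for large $\Im E$. Multiplication by $(E-\Lambda)^{-1}$ corresponds to convolution with $-\ri\theta(t)\re^{-\ri\Lambda t}$.

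\section{Propagators related by arbitrary intertwiners}\label{s3}

\subsection{The general formula}

\begin{Th}\label{T1}
Let $L$ be any intertwiner and let $c\in I$. The relation
\begin{multline}\label{main}
K_N(x,y;t)=L_x\,v(y)^T\bigg\{\int_y^cK_0(x,z;t)\,u(z)\,dz\\
-\ri\int_0^t\re^{-\ri\Lambda(t-s)}\big[u(c)\,\p_cK_0(x,c;s)-u'(c)\,K_0(x,c;s)\big]ds\bigg\}
\end{multline}
holds for all $x,y\in I$ with $x\ne y$, $x\neq c$ if and only if $L$ is admissible.
\end{Th}

\begin{proof}
Take $\Im E$ so large that $P(E)\ne0$. We first show that admissibility is equivalent to
\begin{equation}\label{GN}
G_N(x,y;E)=\frac{L_xL_yG_0(x,y;E)}{P(E)},\qquad x\ne y .
\end{equation}
By \eqref{fact} and \eqref{green}, for $x<y$ the right-hand side is
\[
\frac{L\psi_-(x)\,L\psi_+(y)}{W(L\psi_+,L\psi_-)},
\]
and $L\psi_\pm$ are independent solutions for $h_N$. If they are multiples of $\phi_\pm$, this is $G_N$. Conversely, if it is $G_N$, then fixing $y$ shows that $L\psi_-$ is a multiple of $\phi_-$. Fixing $x$ does the same for $L\psi_+$.

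It remains to show that the right-hand side of \eqref{GN} corresponds to that of \eqref{main}. Put
\[
\Theta(x,y)=(E-\Lambda)^{-1}\big[u(y)\,\p_yG_0(x,y;E)-u'(y)\,G_0(x,y;E)\big].
\]
Lemma \ref{L1} gives $L_yG_0=P(E)\,v(y)^T\Theta(x,y)$. The differential equations for $u$ and $G_0$ give $\p_y\Theta=-uG_0$ for $y\ne x$. At $y=x$ the function $\Theta$ jumps by $-(E-\Lambda)^{-1}u(x)$. Therefore
\[
\Theta(x,y)=\int_y^cG_0(x,z;E)\,u(z)\,dz+\Theta(x,c)+\varsigma\,(E-\Lambda)^{-1}u(x),
\]
where $\varsigma\in\{0,\pm1\}$ is locally constant for $x\ne y,c$. The last term is annihilated by $L_x$, and so
\[
\frac{L_xL_yG_0}{P(E)}=L_x\,v(y)^T\Big\{\int_y^cG_0(x,z;E)\,u(z)\,dz+\Theta(x,c)\Big\}.
\]
Inverting \eqref{lap} yields the right-hand side of \eqref{main}.
\end{proof}

For $N=1$, \eqref{GN} is the formula of \cite{SSP}. If $\Lambda$ is diagonal, the proof allows a separate point $c$ for each $u_n$. Suppose $u_n$ is square integrable near $b$ and obeys the boundary condition there. Then $W(u_n,\psi_+)\to0$ at $b$, so the flux term drops out as $c\to b$, and likewise at $a$. In this way \eqref{old} and its variants are recovered. Created levels need no extra term.

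If both realizations are bounded below, the identities for the Green functions continue analytically to large negative $E$. Then \eqref{main} also holds for the heat kernels, with $\ri t$ and $\ri s$ replaced by positive times.

\subsection{Infinite ends}

We say that $h$ is bounded below near $b$ if $\langle f,hf\rangle\ge E_0\|f\|^2$ on $C_c^\infty(c,b)$ for some $c\in I$ and some $E_0\in\RR$. By the theorem of Hartman and Rellich \cite{H,R}, an expression bounded below near $b=\infty$ is in the limit point case there.

\begin{Th}\label{T2}
Let $h_0$ be bounded below near $b$, and let $L$ be any intertwiner. Then $h_N$ is bounded below near $b$. If $b=\infty$, condition \eqref{adm} holds at $b$. The same is true at $a$.

In particular, let $I=\RR$ and let $h_0$ be bounded below on $C_c^\infty(\RR)$. Then $h_N$ is bounded below, both are essentially self-adjoint, and \eqref{main} holds for every intertwiner.
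\end{Th}

No control of the potentials or of the coefficients of $L$ at infinity is available, so $L\psi_+$ cannot be estimated directly. We use two lemmas instead. After a common shift of the potentials we may take $E_0=0$.

\begin{Lm}\label{L3}
If $h_0\ge0$ on $C_c^\infty(c,b)$, then $h_N\ge0$ on $C_c^\infty(c',b)$ for some $c'\in(c,b)$.
\end{Lm}

\begin{proof}
Let $J=[c_1,c_2]\subset(c,b)$. Let $\lambda_j\ge0$ and $e_j$ be the Dirichlet eigenvalues and orthonormal eigenfunctions of $h_0$ on $J$.

At most $2N$ indices have $P(\lambda_j)<0$. Otherwise a nontrivial combination $F=\sum\gamma_je_j$ of $2N+1$ such eigenfunctions would satisfy $F=F'=\dots=F^{(N-1)}=0$ at both ends of $J$. Integration by parts would then give
\[
0\le\|LF\|_J^2=\langle F,P(h_0)F\rangle=\sum P(\lambda_j)|\gamma_j|^2<0 .
\]

Now let $f\in C_c^\infty(c_1,c_2)$ satisfy the $N$ conditions $\int vf=0$. By \eqref{dual}, $F(x)=u(x)^T\int_{c_1}^xvf$ belongs to $C_c^\infty(c_1,c_2)$ and $LF=f$. Impose in addition $\langle e_j,F\rangle=0$ whenever $P(\lambda_j)<0$. Then
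\[
\langle f,h_Nf\rangle=\langle F,P(h_0)h_0F\rangle=\sum_j\lambda_jP(\lambda_j)|\langle e_j,F\rangle|^2\ge0 .
\]
We used at most $3N$ linear conditions, and $J$ was arbitrary. Hence the form of $h_N$ cannot be negative definite on a subspace of $C_c^\infty(c,b)$ of dimension $3N+1$. If the lemma failed, we could choose $3N+1$ functions with disjoint supports and negative form, and they would span such a subspace.
\end{proof}

The second lemma uses the Phragm\'en--Lindel\"of argument known from the local Borg--Marchenko theorem \cite{Si,Be}.

\begin{Lm}\label{L4}
If $h_0\ge0$ and $h_N\ge0$ on $C_c^\infty(c,\infty)$, then $W(L\psi_+,\phi_+)=0$.
\end{Lm}

\begin{proof}
Let $S_0,S_N\ge0$ be the Dirichlet realizations on $(c,\infty)$. Fix a nonzero $f\ge0$ in $C_c^\infty(c,c+1)$. For $E\notin[0,\infty)$ put $\psi_E=(S_0-E)^{-1}f$ and $\phi_E=(S_N-E)^{-1}f$. On $x\ge c+1$ these are square integrable solutions, analytic in $E$. They are nontrivial at $E=-1$, where the Green functions are positive, and hence for all $E$ outside a discrete set. So it suffices to show that the $x$-independent Wronskian
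\[
d(\kappa)=W(L\psi_E,\phi_E),\qquad E=-\kappa^2,
\]
vanishes identically.

For $\Re\kappa\ge1$ the distance from $E$ to $[0,\infty)$ is at least $1$, so $\|\psi_E\|,\|\phi_E\|\le\|f\|$. Evaluate $d$ at $x=c+2$, using the reduced form of $L$ and Lemma \ref{L2}(i). This shows that $g=\kappa^{-M}d$ is bounded in this half-plane for some integer $M$.

Next fix $R>0$ and let $\kappa\to+\infty$ along the real axis. By Lemma \ref{L2}(ii), both solutions are $O(\kappa^{1/2}\re^{-\kappa R/2})$ on $[c+R+1,c+R+3]$. By Lemma \ref{L2}(i) their derivatives obey the same bound up to a power of $\kappa$. Evaluating $d$ on this interval gives $d=O(\kappa^{M'}\re^{-\kappa R})$ for some $M'$. Thus $g$ decays faster than every exponential on the real axis.

For each $R$, the function $\re^{R(\kappa-1)}g(\kappa)$ is of exponential type and is bounded on $[1,\infty)$ and on $\Re\kappa=1$. By the Phragm\'en--Lindel\"of theorem it is bounded in both quadrants. It is therefore bounded in the half-plane by $\sup_{\Re\kappa=1}|g|$, which does not depend on $R$. Letting $R\to\infty$ gives $g=0$.
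\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The statements at $b$ are Lemmas \ref{L3} and \ref{L4}, and those at $a$ follow by reflection. On $\RR$, lower bounds near both ends give a global lower bound by a partition of unity. Both ends are in the limit point case, so the realizations are unique. Now apply Theorem \ref{T1}.
\end{proof}

At a finite end, condition \eqref{adm} is a real restriction. For $V_0=0$ on $(0,\infty)$ with the Dirichlet condition and $u=\cosh x$, the function $L\sin kx$ obeys the Neumann condition at $0$. So \eqref{main} gives the Neumann propagator of $h_1$, and not the Dirichlet one.

\section{Structure of higher order transformations}\label{s4}

\subsection{Reduction to first derivatives}

The derivatives of order $N$ in \eqref{main} can be avoided. Put $\epsilon_N=1$ for even $N$ and $\epsilon_N=0$ for odd $N$.

\begin{Th}\label{T3}
Let $L$ be admissible. For $x\ne y$,
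\begin{equation}\label{resf}
K_N(x,y;t)=\epsilon_NK_0(x,y;t)+\int_0^t\Gamma(t-s)\,K_0(x,y;s)\,ds,
\end{equation}
where $\Gamma$ is the operator of first order in each variable given by
\[
\Gamma(t)=-\ri\sum_{P(\alpha)=0}\ \res_{E=\alpha}\ \re^{-\ri Et}\,\frac{\ell_x(E)\,\ell_y(E)}{P(E)} .
\]
If the roots are simple and $h_0u_n=\alpha_nu_n$, put $Z_{n,x}=u_n(x)\p_x-u_n'(x)$. Then
\begin{equation}\label{simple}
\Gamma(t)=-\ri\sum_nP'(\alpha_n)\,v_n(x)v_n(y)\,\re^{-\ri\alpha_nt}\,Z_{n,x}Z_{n,y}.
\end{equation}
In this case, whether or not $L$ is admissible, the weights
\begin{equation}\label{weights}
c_n=P'(\alpha_n)\,u_n(x)v_n(x)\,u_n(y)v_n(y)\quad\text{satisfy}\quad \epsilon_N+\sum_nc_n=1 .
\end{equation}
\end{Th}

\begin{proof}
Off the diagonal $G_0$ solves the equation in both variables. So \eqref{GN} reads $G_N=P(E)^{-1}\ell_x(E)\ell_y(E)G_0$. By \eqref{deg}, the rational function $\ell_x\ell_y/P$ tends to $\epsilon_N$ as $E\to\infty$. Expanding it in partial fractions and inverting \eqref{lap} gives \eqref{resf}.

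For simple roots, Lemma \ref{L1} gives $\ell_x(\alpha_n)=P'(\alpha_n)v_n(x)Z_{n,x}$, and \eqref{simple} follows. In particular $c_n$ is the residue of $B(x,E)B(y,E)/P(E)$ at $\alpha_n$. By \eqref{deg} this function is $(1-\epsilon_N)/E+O(E^{-2})$ at infinity, which proves \eqref{weights}.
\end{proof}

Suppose that each $u_n$ alone defines an admissible first-order transformation, with propagator $K^{(n)}$. Then Theorem \ref{T3} becomes the superposition rule
\[
K_N-K_0=\sum_nc_n(x,y)\,\big(K^{(n)}-K_0\big).
\]
The partial fraction argument, and the resulting reduction to first order, were found for Hermite polynomials by Kuznetsov and Yuan \cite{KY3}. Theorem \ref{T3} extends them to all potentials and to multiple roots.

\subsection{The converse}

By \eqref{GN}, admissible partners satisfy $P(\ri\p_t)K_N=L_xL_yK_0$ for $x\ne y$. We now show that supersymmetry is the only source of such relations. The nearest earlier result known to us is Iliev's characterization of terminating heat kernel expansions \cite{Il}, where the comparison is with the free kernel.

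\begin{Th}\label{T4}
Let $h_0$ and $\tilde h$ be any two Hamiltonians on $I$, with realizations that are bounded below and with propagators $K_0$ and $\tilde K$. Suppose that on a nonempty open subset of $I\times I\times(0,\infty)$
\begin{equation}\label{rel}
Q(\ri\p_t)\,\tilde K=\mathcal D\,K_0 .
\end{equation}
Here $Q$ is a nonzero polynomial, and $\mathcal D$ is a differential operator in $x,y,t$ with smooth coefficients independent of $t$. Then $h_0$ and $\tilde h$ have an intertwiner on some subinterval. If the potentials are real analytic, they have an intertwiner on $I$.
\end{Th}

Together with Theorem \ref{T2}, this says that for semibounded Hamiltonians with analytic potentials on $\RR$, a relation \eqref{rel} exists if and only if they are SUSY partners.

\begin{proof}
\emph{Step 1: passage to Green functions.} The kernels are symmetric. So we may assume that \eqref{rel} holds on a product of intervals $X\times Y\times T$, with $X$ to the left of $Y$ at a positive distance.

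For fixed $x,y$, the kernel of $\re^{-\ri t\hat h}$ and its derivatives are tempered distributions in $t$ whose Fourier spectrum is bounded below. Such a distribution is the boundary value of a function holomorphic in $\Im t<0$, and it cannot vanish on an interval unless it is zero. Hence \eqref{rel} holds for all $t>0$.

The difference of the two sides is thus supported at $t=0$, and its transform \eqref{lap} is a polynomial in $E$. By \eqref{l2bound} and Lemma \ref{L2}, applied in $y$, this transform tends to zero along the ray $E=s(\ri-1)$, $s\to+\infty$. So it vanishes.

Fix $y\in Y$ and put
\[
\rho(E)=\frac{\psi_+'(y)}{\psi_+(y)},\qquad m(x,E)=\frac{\psi_-'(x)}{\psi_-(x)} .
\]
By their asymptotics, neither is a rational function of $E$. Insert \eqref{green} into the transformed relation and reduce the derivatives in $y$. We find differential operators $D_0,D_1$ on $X$ such that
\[
\chi=(D_0+\rho D_1)\psi_-
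\]
is a nontrivial solution of $\tilde h\chi=E\chi$ whenever $Q(E)\neq0$.

Let $A_j+B_j\p_x$ be the reduced form of $\tilde hD_j-D_jh_0$. If all four polynomials $A_j,B_j$ vanish on $X$, then one of the $D_j$ is a nonzero solution of $\tilde hD=Dh_0$, and we go to step 4.

\emph{Step 2: otherwise $\rho$ is quadratic over $\CC(E)$.} Shrink $X$ so that each of the four polynomials either vanishes identically or has a nowhere vanishing top coefficient, and not all of them vanish. With $\mathcal A=A_0+\rho A_1$ and $\mathcal B=B_0+\rho B_1$, the equation for $\chi$ reads $\mathcal A+\mathcal Bm=0$.

Since $\rho$ is not rational, $\mathcal B=0$ at a point $x$ would force all four polynomials to vanish there. So $m=-\mathcal A/\mathcal B$. The Riccati equation $m'+m^2=V_0-E$ becomes
\begin{equation}\label{ric}
\mathcal A^2+(E-V_0)\mathcal B^2+\mathcal A\mathcal B'-\mathcal A'\mathcal B=0 .
\end{equation}
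This is an equation of degree at most two for $\rho$ over $\CC[E]$. Its coefficients at $\rho^0$ and $\rho^2$ are the left-hand side of \eqref{ric} evaluated on $(A_0,B_0)$ and on $(A_1,B_1)$.

For a nonzero pair $(A_j,B_j)$ that expression is not zero. Indeed, $A_j^2$ has even degree, $EB_j^2$ has odd degree, and the larger of these degrees exceeds the degree of $A_jB_j'-A_j'B_j$. Hence the equation is nontrivial, and the field $\mathbb F=\CC(E)(\rho)$ has dimension two over $\CC(E)$.

\emph{Step 3: elimination of $\rho$.} For each $x\in X$, $m(x,\cdot)$ lies in $\mathbb F$ and is not rational. So $1,m$ is a basis of $\mathbb F$. Since $\chi/\psi_-\in\mathbb F$, we can write $\chi=A_*\psi_-+B_*\psi_-'$ with $A_*,B_*$ rational in $E$. These functions result from a fixed finite sequence of rational operations on the coefficients above. After shrinking $X$, they are therefore quotients of polynomials in $E$ with smooth coefficients and monic denominators.

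For any solution of $h_0\psi=E\psi$ we have
\[
(\tilde h-E)(A_*\psi+B_*\psi')=\hat A\psi+\hat B\psi',
\]
with $\hat A,\hat B$ rational in $E$ and independent of $\psi$. The choice $\psi=\psi_-$ gives $\hat A+\hat Bm=0$, so $\hat A=\hat B=0$. Thus $\psi\mapsto A_*\psi+B_*\psi'$ sends all solutions to solutions. The matrix $\mathbf M(x,E)$ of this map on Cauchy data at $x$ satisfies
\begin{equation}\label{transfer}
\mathbf M(x,E)=\tilde{\mathbf T}(x,x_1;E)\,\mathbf M(x_1,E)\,\mathbf T_0(x_1,x;E),
\end{equation}
where $x_1\in X$ is fixed and the transfer matrices $\tilde{\mathbf T},\mathbf T_0$ are entire in $E$.

Multiply $\mathbf M$ by a scalar polynomial in $E$ so that $\mathbf M(x_1,\cdot)$ becomes polynomial. Then $\mathbf M(x,\cdot)$ is both entire and rational. So it is a polynomial, of degree bounded on $X$. Its first row is the reduced form of a nonzero operator $D$ with $\tilde hD=Dh_0$.

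\emph{Step 4: extension and normalization.} In either case we have such an operator $D$ on a subinterval, and its matrix $\mathbf M$ obeys \eqref{transfer}. This formula defines $\mathbf M$ on all of $I$. For analytic potentials, the Taylor coefficients of $\mathbf M$ in $E$ are analytic in $x$. Those that vanish on a subinterval vanish on $I$, so $D$ extends to $I$.

Comparing the highest terms in $\tilde hD=Dh_0$ shows that the leading coefficient of $D$ is constant. Divide by it and take the real part. This gives an intertwiner, unless the order is zero. In that case $\tilde h=h_0$ and we take $L=-h_0$.
\end{proof}

\section{Applications}\label{s5}

\subsection{Confluent transformations and an embedded level}

Let $u_0$ be a real solution of $h_0u_0=\alpha u_0$. Let $w$ be a primitive of $u_0^2$ without zeros in $I$. The double commutation \cite{GT} produces $V_2=V_0-2(\ln|w|)''$, with
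\[
P(E)=(E-\alpha)^2,\qquad \ell_x(E)=\alpha-E-Y_x,\qquad Y_x=\frac{u_0}{w}\,(u_0\p_x-u_0').
\]
For admissible $L$, Theorem \ref{T3} gives
\begin{equation}\label{confl}
K_2=K_0-\ri\int_0^t\re^{-\ri\alpha(t-s)}\big[Y_x+Y_y-\ri(t-s)Y_xY_y\big]K_0(x,y;s)\,ds .
\end{equation}
By Theorem \ref{T2}, this covers every regular double commutation of a semibounded Hamiltonian on the line.

Now take $V_0=0$ on $(0,\infty)$ with the Dirichlet condition, and
\[
u_0=\sin kx,\qquad w=\gamma+\frac x2-\frac{\sin2kx}{4k},\qquad k,\gamma>0 .
\]
Then $V_2=-4kx^{-1}\sin2kx+O(x^{-2})$ is of von Neumann--Wigner type. It has the eigenfunction $u_0/w$ at the energy $\alpha=k^2$, inside the continuum. The formulas of \cite{PSG} do not apply, since the root is double and $u_0$ does not decay.

Here $L$ preserves the Dirichlet condition because $u_0(0)=0$, and Theorem \ref{T2} takes care of infinity. With $\mu^2=-\alpha$ and $r>0$, put
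\begin{align*}
\mathcal J(r)&=-\ri\int_0^t\re^{-\ri\alpha(t-s)}\frac{\re^{\ri r^2/4s}}{\sqrt{4\pi\ri s}}\,ds\\
&=\frac{\re^{\ri\mu^2t}}{4\mu}\Big[\re^{\mu r}\erfc\Big(\frac r{2\sqrt{\ri t}}+\mu\sqrt{\ri t}\Big)-\re^{-\mu r}\erfc\Big(\frac r{2\sqrt{\ri t}}-\mu\sqrt{\ri t}\Big)\Big].
\end{align*}
Then \eqref{confl} takes the closed form
\[
K_2=K_0+\big(Y_x+Y_y+Y_xY_y\,\p_\alpha\big)\big[\mathcal J(|x-y|)-\mathcal J(x+y)\big]\Big|_{\alpha=k^2},
\]
where $\p_\alpha$ acts on $\mathcal J$ only.

\subsection{Harmonic oscillator}

Let $\bk=(k_1<\dots<k_N)$ be positive integers. Let $H_\bk$ be the Wronskian of the Hermite polynomials $H_{k_j}$, and let $H_{\bk,n}$ be the Wronskian with $H_n$ appended. Put
\[
p(s)=\prod_j(s-k_j),\qquad \Delta(\bk)=\prod_{i<j}(k_j-k_i).
\]
By \cite[theorem 1.1]{KY2} there are polynomials $Q_n^\bk(x,y)$ such that, for $|z|<1$,
\begin{equation}\label{mehler}
\sum_{n\ge0,\ n\notin\bk}\frac{z^nH_{\bk,n}(x)H_{\bk,n}(y)}{2^{n+N}n!\,p(n)}
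=\frac{\exp\frac{2xyz-z^2(x^2+y^2)}{1-z^2}}{\sqrt{1-z^2}}\sum_{n=0}^{k_N+1}z^nQ_n^\bk(x,y).
\end{equation}
The series converges locally uniformly for complex $x,y$ \cite[lemma 2.1]{KY2}. If $H_\bk$ has no real zeros, \eqref{mehler} gives the propagator of a rational partner of $h_0=-\p_x^2+x^2$ \cite{PM}.

Write $(k)_r=k(k-1)\cdots(k-r+1)$. Let $t_{k,r}=2^r(k)_rH_{k-r}(x)H_{k-r}(y)$ for $0\le r\le k$, and $t_{k,r}=0$ otherwise. The oscillator form of the superposition rule is
\begin{multline}\label{KY}
Q_n^\bk=\epsilon_N\delta_{n,0}H_\bk(x)H_\bk(y)\\
+2^{N-1}\sum_ip'(k_i)\,H_{\bk\setminus k_i}(x)H_{\bk\setminus k_i}(y)\,(t_{k_i,n-1}-t_{k_i,n+1}).
\end{multline}
It is proved for all $\bk$ in \cite[proof of theorem 3]{KY3}, using \cite[proposition 1.5]{KY2}.

Of the four conjectures in \cite{KY2}, conjecture 1.6 and the strong form of conjecture 1.9 are not settled in \cite{KY3}. They are parts (i) and (ii) of the following theorem.

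\begin{Th}\label{T5}
Let $\bk$ be arbitrary.

\textup{(i)} Put $q_n=Q_n^\bk/[H_\bk(x)H_\bk(y)]$, $\omega=(\ln H_\bk)''$ and
\[
\Omega=\frac{(\ln H_\bk)'(x)-(\ln H_\bk)'(y)}{x-y}.
\]
Then $\sum q_n=1$, $\sum nq_n=N-\Omega$, and
\[
\sum n^2q_n=(\Omega-N)^2+\frac{\omega(x)+\omega(y)-2\Omega}{(x-y)^2}.
\]

\textup{(ii)} The polynomials $\Delta(\bk)^{-2}Q_n^\bk(x/2,y/2)$ have integer coefficients.
\end{Th}

\begin{proof}
(i) These are identities between rational functions, so we may work on a real interval where $H_\bk\neq0$. There the functions $u_i=\re^{-x^2/2}H_{k_i}$ define an intertwiner with $V_N=x^2+2N-2\omega$ and
\[
\alpha_i=2k_i+1,\qquad P'(\alpha_i)=2^{N-1}p'(k_i),\qquad u_iv_i=\pm H_{k_i}H_{\bk\setminus k_i}/H_\bk .
\]
The sum of \eqref{KY} over $n$ telescopes to $\sum q_n=\epsilon_N+\sum c_i$. This equals $1$ by \eqref{weights}.

Set $z=\re^{-2\tau}$ and multiply \eqref{mehler} by $\re^{-\tau-(x^2+y^2)/2}/[H_\bk(x)H_\bk(y)]$. Every term on the left then solves $(\p_\tau+h_N)f=0$ in the variable $x$. On the right we obtain the heat kernel of $h_0$, up to a constant, times $\sum z^nq_n$. It follows that $R=\sum q_n\re^{-2(n-N)\tau}$ satisfies
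\[
R_\tau=R_{xx}-2\,\frac{x\cosh2\tau-y}{\sinh2\tau}\,R_x+2\omega(x)R .
\]
The coefficient of $R_x$ is $-(x-y)/\tau+O(\tau)$. Inserting $R=1+\tau R_1+\tau^2R_2+\cdots$ gives
\[
R_1+(x-y)\p_xR_1=2\omega,\qquad 2R_2+(x-y)\p_xR_2=\p_x^2R_1+2\omega R_1 .
\]
Each equation has exactly one solution that is regular at $x=y$. Using $\p_x[(x-y)\Omega]=\omega(x)$ we find
\[
R_1=2\Omega,\qquad R_2=2\Omega^2+2\,\frac{\omega(x)+\omega(y)-2\Omega}{(x-y)^2}.
\]
Since $R_1=-2\sum(n-N)q_n$ and $R_2=2\sum(n-N)^2q_n$, part (i) follows.

(ii) The polynomials $\eta_k(x)=H_k(x/2)$ are monic with integer coefficients. They satisfy $\eta_k'=k\eta_{k-1}$ and $2\eta_k''-x\eta_k'+k\eta_k=0$. Hence for $k\geq1$ the ratio $\eta_{k-1}/\eta_k$ solves
\begin{equation}\label{gric}
xg=1+2g'+2sg^2
\end{equation}
with $s=k$. For an indeterminate $s$, equation \eqref{gric} determines a series $g(s,x)=x^{-1}+\cdots$ recursively and without any division. So $g\in\ZZ[s][[x^{-1}]]$, and by uniqueness $g(k,x)=\eta_{k-1}/\eta_k$.

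Put $g_r(s,x)=\prod_{j=0}^{r-1}g(s-j,x)$. Then
\[
\eta_{k-r}=\eta_k\,g_r(k,x)\quad(0\le r\le k),\qquad \eta_k^{(r)}=(k)_r\,\eta_k\,g_r(k,x)\quad(r\ge0).
\]
The coefficients of $\det[(s_i)_rg_r(s_i,x)]_{1\le i\le l,\ 0\le r<l}$ are alternating integer polynomials in $s_1,\dots,s_l$. They are therefore divisible over $\ZZ$ by the Vandermonde determinant. For $\mathbf j=(j_1,\dots,j_l)$ this gives
\begin{equation}\label{sigma}
H_{\mathbf j}(x/2)=2^{l(l-1)/2}\,\Delta(\mathbf j)\,\sigma_l(\mathbf j,x)\prod_i\eta_{j_i}(x).
\end{equation}
Here $\sigma_l$ is a series in $x^{-1}$ whose coefficients are symmetric integer polynomials in $\mathbf j$. (The resulting integrality of $H_{\mathbf j}(x/2)/\Delta(\mathbf j)$ is known \cite{BHSS}. We need the polynomial dependence on $\mathbf j$.) In particular, the first term of \eqref{KY} has the required divisibility.

The elementary symmetric functions satisfy $e_r(\bk\setminus k_i)=\sum_{q=0}^r(-k_i)^qe_{r-q}(\bk)$. So there is one series $\sigma\in\ZZ[s][[x^{-1}]]$, depending on $\bk$ but not on $i$, with $\sigma_{N-1}(\bk\setminus k_i,x)=\sigma(k_i,x)$. Moreover,
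\[
\Delta(\bk)^2=p'(k_i)^2\,\Delta(\bk\setminus k_i)^2 .
\]
Put $\Pi=\prod_j\eta_{k_j}$. By \eqref{sigma}, the remaining part of $\Delta(\bk)^{-2}Q_n^\bk(x/2,y/2)$ is an integer combination of the expressions
\[
\Pi(x)\Pi(y)\sum_i\frac{F_r(k_i)}{p'(k_i)},\qquad
F_r(s)=(s)_r\,\sigma(s,x)\sigma(s,y)\,g_r(s,x)g_r(s,y),
\]
with $r=n\pm1$, $r\ge0$.

The coefficients of $F_r$ as a series in $x^{-1},y^{-1}$ lie in $\ZZ[s]$. For every $q\ge0$, the sum $\sum_ik_i^q/p'(k_i)$ is the coefficient of $s^{-1}$ in the expansion of $s^q/p(s)$ at infinity. It is an integer because $p$ is monic. Hence the polynomial $\Delta(\bk)^{-2}Q_n^\bk(x/2,y/2)$ equals a Laurent series with integer coefficients, which proves (ii).
\end{proof}

\section{Conclusion}\label{s6}

Relation \eqref{main} treats the removal and creation of levels and isospectral, confluent and complex transformations in the same way. It is valid exactly when the intertwiner respects the Weyl solutions. On the line this always happens for a semibounded initial Hamiltonian, so it is enough to check that the Wronskian has no zeros. At a finite end the boundary condition still has to be verified. Theorem \ref{T4} shows that, for analytic potentials, differential relations \eqref{rel} reach no Hamiltonians other than SUSY partners. For smooth potentials we have proved only the local version of this converse.

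\appendix
\section{Wronskian identities}

We first recall why \eqref{fact} holds. Choose the basis $u$ so that $\Lambda$ is lower triangular. On a dense open set, all the Wronskians $W(u_0,\dots,u_j)$ are nonzero. There $L$ is a product of $N$ first-order Darboux operators, possibly complex, with constants $\alpha_0,\dots,\alpha_{N-1}$. Each factor satisfies \eqref{fact} with $P=E-\alpha_j$, the adjoint being taken without conjugation. Composition and continuity give \eqref{fact} on $I$.

As for \eqref{dual}, the entries of $v$ are those entries of the inverse Wronskian matrix that correspond to the highest derivative. This gives the second relation and the classical fact that $L^+v=0$. The third relation follows by differentiating the second.

\begin{proof}[Proof of Lemma \ref{L1}]
Let $h_0\psi=E\psi$ with $P(E)\ne0$, and put
\[
\Theta=(E-\Lambda)^{-1}(u\psi'-u'\psi),\qquad \chi=v^T\Theta .
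\]
Then $\Theta'=-u\psi$. By \eqref{dual},
\[
\chi^{(j)}=\Theta^Tv^{(j)}\quad(j<N),\qquad \chi^{(N)}=\Theta^Tv^{(N)}+(-1)^N\psi .
\]
The leading coefficient of $L^+$ is $(-1)^N$ and $L^+v=0$. Hence $L^+\chi=\psi$.

Since $P(E)(E-\Lambda)^{-1}$ is polynomial in $E$, the right-hand side in the lemma is the reduced form of some differential operator $\tilde L$. We have just shown that $L^+\tilde L\psi=P(E)\psi$ for all $\psi$ and $E$ as above. Thus $L^+\tilde L=P(h_0)=L^+L$. The leading coefficient of $L^+$ is a nonzero constant, so $\tilde L=L$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{J} Jauslin H R 1988 \emph{J. Phys. A: Math. Gen.} \textbf{21} 2337
\bibitem{SSP} Samsonov B F, Sukumar C V and Pupasov A M 2005 \emph{J. Phys. A: Math. Gen.} \textbf{38} 7557
\bibitem{SP} Samsonov B F and Pupasov A M 2006 \emph{Phys. Lett. A} \textbf{356} 210
\bibitem{PSG} Pupasov A M, Samsonov B F and G\"unther U 2007 Exact propagators for SUSY partners \emph{J. Phys. A: Math. Theor.} \textbf{40} 10557 (arXiv:math-ph/0702088)
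\bibitem{PS} Pozdeeva E and Schulze-Halberg A 2011 Propagators of generalized Schr\"odinger equations related by higher-order supersymmetry, arXiv:1102.2778
\bibitem{KY1} Kuznetsov A and Yuan M 2025 Darboux transformation of diffusion processes \emph{SIGMA} \textbf{21} 099
\bibitem{PM} Pupasov-Maksimov A M 2015 \emph{Ann. Phys.} \textbf{363} 122
\bibitem{KY2} Kuznetsov A and Yuan M 2026 Mehler formula for Wronskians of Hermite polynomials \emph{SIGMA} \textbf{22} 111 (arXiv:2606.02405)
\bibitem{KY3} Kuznetsov A and Yuan M 2026 Rational extensions of the Ornstein--Uhlenbeck process, arXiv:2611.31075
\bibitem{MS} Matveev V B and Salle M A 1991 \emph{Darboux Transformations and Solitons} (Berlin: Springer)
\bibitem{GT} Gesztesy F and Teschl G 1996 \emph{Proc. Amer. Math. Soc.} \textbf{124} 1831
\bibitem{KST} Kostenko A, Sakhnovich A and Teschl G 2012 \emph{Math. Nachr.} \textbf{285} 392 (arXiv:1010.4902)
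\bibitem{AS} Andrianov A A and Sokolov A V 2007 \emph{J. Math. Sci.} \textbf{143} 2707
\bibitem{BS} Bagrov V G and Samsonov B F 1995 \emph{Theor. Math. Phys.} \textbf{104} 1051
\bibitem{T} Teschl G 2014 \emph{Mathematical Methods in Quantum Mechanics} 2nd edn (Providence, RI: AMS)
\bibitem{H} Hartman P 1948 \emph{Duke Math. J.} \textbf{15} 697
\bibitem{R} Rellich F 1951 \emph{Math. Ann.} \textbf{122} 343
\bibitem{Si} Simon B 1999 \emph{Ann. of Math.} \textbf{150} 1029
\bibitem{Be} Bennewitz C 2001 \emph{Commun. Math. Phys.} \textbf{218} 131
\bibitem{Il} Iliev P 2005 Finite heat kernel expansions on the real line, arXiv preprint
\bibitem{BHSS} Bonneux N, Hamaker Z, Stembridge J and Stevens M 2019 \emph{Adv. Appl. Math.} \textbf{111} 101932
\end{thebibliography}

\end{document}
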